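\documentclass[a4paper,12pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\reg}{\mathrm{reg}}

\title{The Picard number of Gorenstein Fano 4-folds\\ with Lefschetz defect at least two}
\author{Claude}
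\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Let $X$ be a complex Fano variety, possibly singular, with Picard number $\rho_X$. The curves lying in a prime divisor $D$ span a subspace $\N(D,X)$ of the $\rho_X$-dimensional space $\N(X)$ of numerical classes of real one-cycles. The \emph{Lefschetz defect} of $X$, introduced by Casagrande \cite{codim} and also written $\delta_X$, is
$$c_X:=\max\left\{\codim\N(D,X)\,|\,D\subset X\text{ a prime divisor}\right\}.$$

A product of two del Pezzo surfaces satisfies $\rho_X\leq 2c_X+2$, with equality when the factors have the same Picard number. For an arbitrary smooth Fano $4$-fold with $c_X=2$, Casagrande \cite{numinv} proved that $\rho_X\leq 12$. The optimal bound was found by Casagrande and Secci.
\begin{thm}[\cite{CS}, Th.~1.8]\label{smooth}
A smooth Fano $4$-fold $X$ with $c_X=2$ has $\rho_X\leq 6$.
\end{thm}
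Their proof goes through a classification of certain Fano $4$-folds with $\rho_X\geq 7$, and depends on the explicit description of flips and fixed divisors of \emph{smooth} $4$-folds. Smoothness is also assumed in the structure theorems for $c_X=3$ \cite{delta3} and $c_X=2$ \cite{codimtwo,geometry}. In the singular case, the Lefschetz defect was studied by Della Noce under the following hypothesis:
\begin{equation}\label{sing}
\begin{array}{c}
X\text{ is $\Q$-factorial, has Gorenstein canonical singularities,}\\
\text{and has at most finitely many non-terminal points.}
\end{array}
\end{equation}
\begin{thm}[\cite{DN}, Th.~0.2]\label{DN}
Let $X$ be a Fano variety satisfying \eqref{sing}. Then $c_X\leq 8$. If $c_X\geq 4$, there is a finite morphism from $X$ onto a product $S\times Y$, where $S$ is a surface and $\rho_X=\rho_S+\rho_Y$.
\end{thm}
This says nothing about $\rho_X$ when $c_X$ is $2$ or $3$. We show that in dimension $4$ the inequality satisfied by products holds for all these singular varieties, and for every $c_X\geq 2$.
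\begin{thm}\label{main}
Let $X$ be a Fano $4$-fold satisfying \eqref{sing}. If $c_X\geq 2$, then
$$\rho_X\leq 2c_X+2.$$
In particular $\rho_X\leq 6$ if $c_X=2$, and $\rho_X\leq 8$ if $c_X=3$.
\end{thm}
The new cases are those where $X$ is singular and $c_X\in\{2,3\}$; for $c_X\geq 4$ the inequality can also be deduced from Theorem \ref{DN}. Products of del Pezzo surfaces show that the bound is sharp for each of $c_X=2,\dotsc,8$. For $c_X=2,3$ it is also attained by terminal $4$-folds which are not products, see Remark \ref{examples}. In contrast, a smooth Fano $4$-fold with $c_X=3$ which is not a product of surfaces has $\rho_X\leq 6$ \cite{codim}.

The bound $\rho_X\leq 18$ was conjectured for smooth Fano $4$-folds in \cite{numinv}, and is now known for them (see \cite{towards}). Theorems \ref{DN} and \ref{main} extend it as follows.
\begin{corollary}
A Fano $4$-fold $X$ satisfying \eqref{sing}, with $c_X\geq 2$, has $\rho_X\leq 18$.
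\end{corollary}
The assumption $c_X\geq 2$ cannot be dropped from Theorem \ref{main}, as there are smooth Fano $4$-folds with $c_X\leq 1$ and $\rho_X=9$ (see \cite{towards}). We do not know whether the theorem holds for all Gorenstein canonical singularities. Our proof needs \eqref{sing} to rule out $K$-negative small contractions with one-dimensional fibers, which exist in general \cite[\S 1]{DN}.

\medskip

The proof treats all $c_X\geq 2$ together and uses no classification of flips, so it also gives a new proof of Theorem \ref{smooth}. We start as in \cite{codim,DN} from a prime divisor $D$ with $\codim\N(D,X)=c_X$, and find $c_X-1$ disjoint exceptional divisors meeting it. We then run a Mori program for a class which is \emph{trivial} on all these divisors. In the main case this ends with a conic fibration, as in the smooth setting of \cite{eff,codimtwo,geometry}, but all flips take place away from $D$. This forces the flipped variety to be Gorenstein, so that each point where a curve meets the flipped locus adds at least one to its anticanonical degree. Counting such points on curves of low degree gives the bound (Steps \ref{s1}--\ref{s3}). In the remaining case (Steps \ref{s4} and \ref{s5}) we adapt the argument of \cite{numinv}.

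\subsection*{Notation and terminology}
We use the standard language of \cite{KM}, and often identify divisors and curves with their numerical classes. For a closed subset $Z\subset X$, $\N(Z,X)$ is the span of the curves in $Z$, and
$$V(Z):=\N(Z,X)^{\perp}\subset\Nu(X)$$
is the space of divisor classes which are numerically trivial on $Z$. In a $\Q$-factorial variety, two distinct prime divisors are disjoint or meet in pure codimension $2$. Hence a prime divisor $G\neq D$ belongs to $V(D)$ if and only if $G\cap D=\emptyset$. By the Hodge index theorem, two non-zero nef effective divisors with disjoint supports are numerically proportional.

\emph{From now on $X$ is a Fano $4$-fold satisfying \eqref{sing}}, so that $\dim\Sing(X)\leq 1$. Every $\Q$-factorial variety obtained from $X$ by flips and contractions is of Fano type, hence klt and a Mori dream space (\cite[Lemma 2.8]{PS}, \cite[Cor.~1.3.2]{BCHM}). On such a variety nef divisors are semiample, and one can run a Mori program (MMP) for any divisor, also over the target of a given contraction. Flips and contractions are not assumed to be $K$-negative.

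A \emph{curve of $R$}, for an extremal ray $R$, is an irreducible curve with class in $R$. The \emph{fibers of $R$} are those of its contraction, and $\Lo(R)$ is the union of the curves of $R$. If $g\colon W\to Y$ is a contraction and $R$ is an extremal ray of $Y$, there is an extremal ray $\w{R}$ of $W$ with $g_*\w{R}=R$, called a \emph{lift} of $R$. The map $g$ sends each fiber of $\w{R}$ finitely into a fiber of $R$.

A \emph{line} is an irreducible rational curve in $X$ of anticanonical degree $1$. A prime divisor $E\subset X$ is called \emph{ruled} if it is covered by lines of a class $f$ with $E\cdot f<0$. For ruled divisors $E$, $E'$, $E_i,\dotsc$ we denote these classes by $f$, $f'$, $f_i,\dotsc$
\begin{remark}\label{lines}
Since $-K_X$ is ample and Cartier, a limit of lines is a line. Let $Z'$ be swept out by a closed family of lines of class $g$, all meeting a closed subset $Z$. Then every curve in $Z'$ is numerically equivalent to $ag+\zeta$, where $a\in\Q$ and $\zeta$ is an effective $\Q$-cycle on $Z$ (\cite[\S II.4]{kollar}, \cite[Lemma 3.2]{occhetta}). In particular, an irreducible surface $P$ covered by lines has $\dim\N(P,X)\leq 2$.
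\end{remark}
\begin{remark}\label{onedim}
Let $W$ be a projective $4$-fold with canonical singularities and finitely many non-terminal points. Let $\ph$ be a $K$-negative birational elementary contraction of $W$, with fibers of dimension $\leq 1$.

If a component of a non-trivial fiber contains a Gorenstein point, then it has anticanonical degree $\leq 1$ \cite[Lemma 1.1]{ishii}. If $W$ is Gorenstein along the exceptional locus, then this locus is a prime divisor $E$, every non-trivial fiber is supported on a curve $f\cong\pr^1$ with $K_W\cdot f=E\cdot f=-1$, and over the generic point of $\ph(E)$ the map $\ph$ is a smooth blow-up \cite[Th.~1.2]{DN}.
\end{remark}

\subsection*{Preliminary results}
The first lemma is a variant of \cite[\S 2.1]{DN}.
\begin{lemma}\label{degree}
Let $X\dashrightarrow W$ be a composition of flips and divisorial contractions, and $\Phi_W\subset W$ the locus where its inverse is not an isomorphism.
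\begin{enumerate}[$(a)$]
\item $W$ is terminal along $\Phi_W$. An irreducible curve $C\not\subset\Phi_W$ has $-K_W\cdot C\geq 1$, with strict inequality if $C$ meets $\Phi_W$. If $W$ is Gorenstein, then $-K_W\cdot C\geq 1+\#(C\cap\Phi_W)$.
\item Let $R$ be a birational extremal ray of $W$ with fibers of dimension $\leq 1$, such that no curve of $R$ lies in $\Phi_W$. Then $\Lo(R)$ is disjoint from $\Phi_W$, and it is a ruled divisor of $X$, covered by the curves of $R$, which are lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the projections from the normalized graph to $X$ and $W$, and write $q^*(-K_W)=p^*(-K_X)+\Theta$. Then $\Theta$ is $q$-exceptional and $-\Theta$ is $q$-ample. By the negativity lemma, $\Theta$ is effective and its support is the exceptional locus of $q$. This locus is $q^{-1}(\Phi_W)$, because $X$ is $\Q$-factorial. Moreover $\Theta$ is Cartier if $W$ is Gorenstein. This gives $(a)$.

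In $(b)$, the ray $R$ is $K$-negative by $(a)$. By Remark \ref{onedim} its curves have degree $\leq 1$, so they avoid $\Phi_W$ by $(a)$. Thus $W$ is Gorenstein along $\Lo(R)$, and we conclude by Remark \ref{onedim} again.
\end{proof}

We will prove Theorem \ref{main} by contradiction. \emph{Until the end of its proof we set $c:=c_X$, and assume that $c\geq 2$ and $\rho_X\geq 2c+3$.} Thus
\begin{equation}\label{star}
\dim\N(D,X)\geq c+3\geq 5\quad\text{for every prime divisor }D\subset X.
\end{equation}
For smooth $4$-folds, statements like the following are in \cite{eff,numinv}.
\begin{lemma}\label{ruled}
Let $E$ be a ruled divisor.
\begin{enumerate}[$(a)$]
\item The class $f$ spans the only extremal ray on which $E$ is negative, and its contraction $\sigma_E$ maps $E$ onto a surface. We have $E\cdot f=-1$, and every Weil divisor has integral degree on $f$. A line $\ell$ with $E\cdot\ell\leq -1$ has class $f$.
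\item Let $D\neq E$ be a prime divisor, so that $D\cdot f\geq 0$. If $D\cdot f>0$, then $\N(E,X)=\R f+\N(D\cap E,X)$. If $D\cdot f=0$, then $D\cap E$ is a union of fibers of $\sigma_E$, and each of its components $P$ has $\dim\N(P,X)\leq 2$.
\item If $E'\neq E$ is ruled, then $E\cdot f'>0$ if and only if $E'\cdot f>0$.
\item Let $E_1,\dotsc,E_k$ be pairwise disjoint ruled divisors. Then $f_1,\dotsc,f_k$ span a face of the cone of curves, whose contraction is a composition of $k$ divisorial contractions. For any other prime divisor $G$, the classes of $E_1,\dotsc,E_k,G$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Fix an irreducible, closed, two-dimensional family of lines of class $f$ covering $E$. Let $R$ be an extremal ray with $E\cdot R<0$, so that $\Lo(R)\subset E$, and suppose that $f\notin R$.

If a fiber of $R$ contains a surface $P$, then $P$ contains no line of the family, hence it meets all of them. Remark \ref{lines} gives $\dim\N(E,X)\leq 2$. Otherwise, by Remark \ref{onedim}, $R$ contracts $E$ onto a surface. This surface is dominated by a surface covered by lines of class $f$, so $\dim\N(E,X)\leq 3$. Both cases contradict \eqref{star}.

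Therefore $f\in R$, and $\sigma_E(E)$ is a surface by \eqref{star}. A general non-trivial fiber lies in $X_{\reg}$, and it is a $(-1)$-curve on the surface cut out by two general hyperplane sections of the target. Hence it has class $f$, which gives the assertions on degrees. Finally write $\ell\equiv xf+\zeta$, with $\zeta$ in the cone spanned by the other rays. If $E\cdot\ell\leq-1$ then $x\geq 1$, and intersecting with $-K_X$ gives $\ell\equiv f$.

$(b)$ In the first case $D\cap E$ maps onto $\sigma_E(E)$. In the second case $D$ contains every fiber that it meets, so $\dim\sigma_E(D\cap E)\leq 1$.

$(c)$ Suppose that $E\cdot f'>0$ and $E'\cdot f=0$. Some component $P$ of $E\cap E'$ dominates $\sigma_{E'}(E')$, and $\dim\N(P,X)\leq 2$ by $(b)$. Then $\dim\N(E',X)\leq 3$, against \eqref{star}.

$(d)$ By $(a)$, the divisor $-K_X+\sum E_i$ is zero on each $f_i$ and positive on every other extremal ray. If $aG+\sum a_iE_i\equiv 0$, then $a_i=a\,G\cdot f_i$. So no two coefficients have opposite signs, and they all vanish.
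\end{proof}

We call a prime divisor $D$ \emph{maximal} if $\dim V(D)=c$. A ruled divisor $E$ is \emph{special for $D$} if $D\cdot f>0$ and $f\notin\N(D,X)$; then $V(D)\cap f^{\perp}\subset V(E)$ by Lemma \ref{ruled}$(b)$. A \emph{frame} $(D;E_1,\dotsc,E_{c-1})$ consists of a maximal divisor $D$ and of pairwise disjoint divisors $E_i$, special for $D$, such that the $f_i$ are linearly independent modulo $\N(D,X)$. We then set
$$\DD:=D\cup E_1\cup\cdots\cup E_{c-1}.$$
The space $V(\DD)=V(D)\cap f_1^{\perp}\cap\cdots\cap f_{c-1}^{\perp}$ has dimension one.
\begin{lemma}\label{frame}
Let $D$ be a maximal divisor.
\begin{enumerate}[$(a)$]
\item There is a frame $(D;E_1,\dotsc,E_{c-1})$, and $E_1$ can be any divisor special for $D$.
\item If $E_1$ and $E_2$ are disjoint and special for $D$, then $E_1$ is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$ we follow \cite{codim,DN}. Run an MMP $X=X_0\dashrightarrow\cdots\dashrightarrow X_k$ for $-D$, starting with $\sigma_{E_1}$ if $E_1$ is given. Let $R_0,\dotsc,R_k$ be its rays, where $R_k$ is of fiber type, and let $D_i\subset X_i$ be the transform of $D$. Since $D_i\cdot R_i>0$ for all $i$, we have $\Phi_{X_i}\subset D_i$.

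Let $V_i\subset V(D)$ consist of the classes whose transforms are zero on $R_0,\dotsc,R_{i-1}$. Such a class comes from a class on $X_i$ which is trivial on $D_i$. As $D_k$ dominates the target of $R_k$, we get $V_{k+1}=0$. Hence $V_{i+1}\neq V_i$ for at least $c-1$ indices $i<k$.

For such an index, $D_i$ meets every curve of $R_i$ and contains none, so the fibers of $R_i$ have dimension $\leq 1$. By Lemma \ref{degree}$(b)$, $\Lo(R_i)$ is a ruled divisor of $X$, disjoint from those found at earlier steps. It is special for $D$. By construction the first $c-1$ of these divisors form a frame.

For $(b)$, note that $V(E_1)$ contains $V(D)\cap f_1^{\perp}$ and $E_2$, while $E_2\notin V(D)$.
\end{proof}
\begin{lemma}\label{three}
Let $(D;E_1,\dotsc,E_{c-1})$ be a frame, and $L$ a $\Q$-divisor spanning $V(\DD)$. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item some prime divisor disjoint from $\DD$ is numerically a negative multiple of $L$;
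\item there is a divisor $E_c$, special for $D$ and disjoint from $E_1,\dotsc,E_{c-1}$;
\item there is a diagram
$$X\dashrightarrow X'\stackrel{\sigma}{\longrightarrow}W\stackrel{\pi}{\longrightarrow}Y$$
where the first map is a sequence of flips of $L$-positive rays with loci disjoint from $\DD$, $\sigma$ is the contraction of $f_1,\dotsc,f_{c-1}$, and $\pi$ is the contraction of an $L$-positive extremal ray onto a $3$-fold. Moreover $\pi$ has one-dimensional fibers, and $D_W:=\sigma(D)$ is $\pi$-ample and finite over $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract $f_1,\dotsc,f_{c-1}$. The image $D_1$ of $D$ contains the images of the $E_i$, and $L$ descends to a class trivial on $D_1$. Run an MMP for $-L$, as long as its steps are flips with loci disjoint from $D_1$.

If $-L$ becomes nef, it is semiample, so a multiple of it has a member disjoint from $D_1$. The components of this member lie in $V(\DD)=\R L$, and we get $(i)$. If we reach a divisorial ray with locus disjoint from $D_1$, this locus gives $(i)$ too.

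Otherwise we reach a ray $R$, with $L\cdot R>0$, whose locus meets $D_1$. No curve of $R$ lies in $D_1$. Hence $D_1\cdot R>0$, the fibers of $R$ have dimension $\leq 1$, and no curve of $R$ lies in the flipped locus. If $R$ is birational, Lemma \ref{degree}$(b)$ gives $(ii)$. If $R$ is of fiber type we get $(iii)$, since the flips take place away from the images of the $E_i$, and so lift to flips of $X$.
\end{proof}

\emph{In the rest of this section we study a diagram as in Lemma \ref{three}$(iii)$.} Let $\Psi\subset X$ and $\Phi\subset X'$ be the loci where $X\dashrightarrow X'$ and its inverse are not isomorphisms. As all the flips are $L$-positive, $X\smallsetminus\Psi$ is precisely the open set which no flip touches. We identify $\N(X)$ with $\N(X')$ through the transform of divisors, and $\Phi$ with its image in $W$. Set
$$S_i:=\sigma(E_i)\subset D_W,\qquad A_i:=\pi(S_i),\qquad \Xi:=\pi(\Phi).$$
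Then $\Phi_W=\Phi\cup S_1\cup\cdots\cup S_{c-1}$. This set contains no component of a fiber of $\pi$, because every such component meets $D_W$ in a non-empty finite set. The maps $\sigma$ and $\pi\circ\sigma$ have fibers of dimension $\leq 1$. A general fiber of $\pi$ avoids $\Phi_W$; it is a rational curve of anticanonical degree $2$, whose class we denote by $h$. We write $\pi^*$ also for the pull-back to $X'$ or $X$.
\begin{lemma}\label{conic}
\begin{enumerate}[$(a)$]
\item $W$ is Gorenstein and each $E_i$ is Cartier. If a fiber of $\pi$ meets $\Phi_W$, it does so in a single point, and $\pi$ is smooth along this fiber. In particular $A_1,\dotsc,A_{c-1},\Xi$ are pairwise disjoint.
\item The transform $E_i'\subset X$ of $\pi^{-1}(A_i)$ is ruled, with $f_i+f_i'=h$ and $E_i\cdot f_i'=E_i'\cdot f_i=1$. We have $\pi^*A_i=E_i+E_i'$, and $A_i$ is nef.
\item $Y$ has isolated singularities, and $\pi$ is a conic bundle over $Y_{\reg}$. The closure $\Delta\subset Y$ of its discriminant divisor is disjoint from $\Xi$ and from the $A_i$.
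\item An extremal ray $R$ of $Y$ with no curve in $\Xi$ is not small. If $A_1\cdot R>0$, then the contraction $\tau\colon Y\to T$ of $R$ either sends a prime divisor to a point, or is equidimensional onto a surface.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ As $Y$ is normal and $\pi$ is equidimensional, each fiber is the support of a cycle of class $h$, the limit of the general fibers \cite[I.3.17]{kollar}. Consider a fiber meeting $\Phi_W$. By Lemma \ref{degree}$(a)$ its cycle is irreducible, of multiplicity one, and its support is $\pr^1$ because $R^1\pi_*\ol_W=0$. Hence $\pi$ is smooth along it \cite[I.6.5]{kollar}. The fiber contains Gorenstein points of $W$. Thus $Y$ is Gorenstein at its image, and $W$ is Gorenstein along the whole fiber. So $W$ is Gorenstein, and Lemma \ref{degree}$(a)$ shows that the fiber meets $\Phi_W$ only once. Finally $\sum E_i=K_{X'}-\sigma^*K_W$ is Cartier.

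$(b)$ The transform of a fiber over $A_i$ has class $h-kf_i$, where $k>0$ is its intersection with $E_i$. Its anticanonical degree is $2-k$, so $k=1$. The divisor $\pi^{-1}(A_i)\subset W$ is smooth at the generic point of $S_i$, hence $\pi^*A_i=E_i+E_i'$. This gives $E_i'\cdot f_i=1$ and $E_i'\cdot f_i'=-1$. By Lemma \ref{ruled}$(a)$ the divisor $E_i+E_i'$ is nef on $X$. It avoids $\Psi$, so it is nef on $X'$ too.

$(c)$ Let $Y_1\subset Y$ be a general hyperplane section. At any point $y$ it has a quotient singularity $\C^2/\Gamma$, with $\Gamma$ acting freely outside the origin. The $3$-fold $\pi^{-1}(Y_1)$ is Gorenstein and terminal, so it has isolated hypersurface singularities, whose links are simply connected. Normalized base change to $\C^2$ gives a connected cover of degree $|\Gamma|$ of a neighborhood of $\pi^{-1}(y)$ in this $3$-fold. The cover is \'etale in codimension one, hence \'etale. As $\pi^{-1}(y)$ is a tree of smooth rational curves, $\Gamma$ is trivial. Therefore $Y$ has isolated singularities. Over $Y_{\reg}$ the map $\pi$ is flat, and it is a conic bundle because $-K_W$ is Cartier and $\pi$-ample \cite[Prop.~1.3]{romano}. The last assertion follows from $(a)$.

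$(d)$ Suppose that $R$ is birational, has fibers of dimension $\leq 1$, and has no curve in $\Xi$. By Lemma \ref{degree}$(b)$, the locus of a lift of $R$ to $X'$ is a ruled divisor $F$, so $R$ is not small. If moreover $A_1\cdot R>0$, then $E_1+E_1'$ is positive on the lines of $F$. By Lemma \ref{ruled}$(c)$ we get $F\cdot h=F\cdot(f_1+f_1')>0$, which is impossible as $F$ does not dominate $Y$.

Now a ray with $A_1\cdot R>0$ has no curve in $\Xi$, so it either contracts a divisor to a point, or is of fiber type. In the latter case $T$ is a surface, since $\rho_Y=\rho_X-c\geq 5$, and $\tau$ is equidimensional because it is elementary.
\end{proof}

Let $\Phi_j$ be the connected components of $\Phi$, and $\Xi_j:=\pi(\Phi_j)$. For a prime divisor $B\subset Y$, let $B^+$ be the union of $B$ and of the $\Xi_j$ which meet $B$.
\begin{lemma}\label{flips}
\begin{enumerate}[$(a)$]
\item $\Phi$ has pure dimension one. For $y\in\Xi_j$, the transform of $\pi^{-1}(y)$ in $X$ is a line, whose class $g_j$ depends only on $j$. Setting $\gamma_j:=h-g_j$, we have $\N(\Phi_j,X')=\R\gamma_j$, and $\gamma_j$ is the class of a line in $\Psi$.
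\item The transform in $X$ of an irreducible curve $C\subset X'$, $C\not\subset\Phi$, has class $C-\sum m_j\gamma_j$. Here $m_j$ is an integer, $m_j\geq\#(C\cap\Phi_j)$, and $m_j=0$ if $C\cap\Phi_j=\emptyset$.
\item $L\cdot\gamma_j>0$ and $L\cdot g_j\leq 0$.
\item Let $B\subset Y$ be a prime divisor, and $B_X\subset X$ a prime divisor lying over $B$. Then $\dim\N(B_X,X)\leq c+\dim\N(B^+,Y)$. Hence $\dim\N(B^+,Y)\geq 3$.
\item $\Phi\neq\emptyset$. Let $\tau$ be the contraction of a ray of $Y$ on which $A_1$ is positive. If $\tau$ sends a divisor $B$ to a point, then $B$ meets two sets $\Xi_j,\Xi_k$ with $\gamma_j\neq\gamma_k$. If $\tau$ is of fiber type, then some fiber of $\tau$ contains two points of $\Xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p,q,\Theta$ be as in the proof of Lemma \ref{degree}, for $X\dashrightarrow X'$. Then $\Theta$ is Cartier, with support $q^{-1}(\Phi)=p^{-1}(\Psi)$. Since $p$ and $q$ have connected fibers, $\Phi_j$ corresponds to connected components $\Theta_j$ of $\Theta$ and $\Psi_j$ of $\Psi$.

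Let $z\in\Phi$ and $y=\pi(z)$. The transform $\ell_y\subset X$ of $\pi^{-1}(y)$ has degree less than $2$, so it is a line. By Lemma \ref{conic}$(a)$ it meets $\Psi$ in a single point $x_y$. When $y$ tends to $y_0$, the limit of $\ell_y$ is a line containing $\ell_{y_0}$. Thus the $\ell_y$ form a closed family, and their class is constant on $\Xi_j$.

Let $z\in\Phi_j$ and $x\in p(q^{-1}(z))$. Approaching $(x,z)$ along general fibers of $\pi$, we get a connected limit cycle in $X$ of class $h$, passing through $x$, and equal to $\ell_y$ outside $\Psi$. This cycle is $\ell_y+\ell'$, where $\ell'\subset\Psi$ is a line of class $\gamma_j$ containing $x_y$ and $x$. By Remark \ref{lines},
\begin{equation}\label{fibre}
\N\bigl(p(q^{-1}(z)),X\bigr)\subset\R\gamma_j.
\end{equation}

Suppose that $\Xi$ has a two-dimensional component, and let $Z\subset\Psi$ be the closure of the set of points $x_y$, for $y$ general in it. If $Z$ is a surface, it is a component of $\Psi$, and it is covered by the lines $\ell'$. So in any case $\dim\N(Z,X)\leq 2$. The lines $\ell_y$ then sweep out a divisor whose curves span a space of dimension $\leq 3$, against \eqref{star}. Therefore $\dim\Phi\leq 1$.

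As $\dim\Psi\leq 2$, each component of $\Theta_j$ maps onto the product of a surface in $\Psi_j$ and a curve in $\Phi_j$. Hence $\Phi$ has pure dimension one, and $\N(\Psi_j,X)=\R\gamma_j$ by \eqref{fibre}.

For any $\Q$-divisor $Q$ on $X$, the divisor $Q+(Q\cdot\gamma_j)K_X$ is trivial on $\Psi_j$. By the negativity lemma, its pull-backs from $X$ and from $X'$ agree near $\Theta_j$. Thus $q^*Q-p^*Q=\sum_j(Q\cdot\gamma_j)\Theta_j$. Equivalently, every curve $\kappa$ in the normalized graph satisfies
\begin{equation}\label{transform}
q_*\kappa\equiv p_*\kappa+\sum_j(\Theta_j\cdot\kappa)\gamma_j.
\end{equation}
This gives $(b)$ and the rest of $(a)$.

$(c)$ Let $P$ be the surface swept out by the $\ell_y$, for $y$ in a curve of $\Xi_j$. Consider the first flip which touches $\Psi_j$. The earlier flips are isomorphisms near $P\cup\Psi_j$, and one of the flipping curves lies in $\Psi_j$. So the flipping ray is spanned by $\gamma_j$, and $L\cdot\gamma_j>0$. Now take a curve $\Gamma\subset P\cap D$. By Remark \ref{lines}, $\Gamma\equiv ag_j+b\gamma_j$ with $b\geq 0$. We have $g_j\notin\R\gamma_j$, because $D\cdot g_j>0=D\cdot\gamma_j$, so the extremality of the flipping ray gives $a\geq 0$. From $L\cdot\Gamma=0$ we deduce that $a>0$ and $L\cdot g_j\leq 0$.

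$(d)$ By \eqref{transform} and $(a)$, the image of $\N(B_X,X)$ in $\N(Y)$ is contained in $\N(B^+,Y)$. The kernel of $\N(X)\to\N(Y)$ has dimension $c$. The last assertion follows from \eqref{star}.

$(e)$ If $\tau$ sends $B$ to a point, the claim follows from $(a)$ and $(d)$. Suppose that $\tau$ is of fiber type. Every prime divisor $B$ lying over a curve of $T$ has $\dim\N(B,Y)=2$, so $\Phi\neq\emptyset$ by $(d)$. An irreducible curve $\Gamma\subset\Xi_1$ is not contracted by $\tau$, as $A_1\cdot\Gamma=0$. Let $B\supset\Gamma$ be a prime divisor over $\tau(\Gamma)$. If every fiber of $\tau$ met $\Xi$ at most once, we would have $B\cap\Xi=\Gamma$. Then $\N(B^+,Y)=\N(B,Y)$, against $(d)$.
\end{proof}

\emph{When $c=2$, we drop the index from $E_1,E_1',f_1,f_1',S_1,A_1$.}
\begin{lemma}\label{both}
Suppose that $c=2$. If $\Delta\neq 0$ or $D\cdot f'>0$, then $E$ is maximal. These two conditions cannot hold together.
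\end{lemma}
\begin{proof}
The classes $L$ and $\pi^*\Delta$ lie in $V(E)$. Suppose that $D\cdot f'>0$; we show that $Q:=D-(D\cdot f)E'$ lies in $V(E)$ too.

Since $L\cdot f=0<L\cdot f'$ and $f\notin\N(D,X)$, there is $L'\in V(D)$ with $L'\cdot f=1$ and $L'\cdot f'=0$. By Lemma \ref{ruled}$(b)$ we have $L'\in V(E')$, so $L'$ is trivial on the support of $Q$. As $Q\cdot f=0$, we can write $Q\equiv\sigma_E^*Q_1$. For every divisor $Q_2$ on the target of $\sigma_E$ we get
$$0=L'\cdot Q\cdot\sigma_E^*Q_2\cdot E=Q_1\cdot Q_2\cdot\sigma_E(E).$$
Take $Q_2$ ample, and then $Q_2=Q_1$. By the Hodge index theorem $Q_1$ is trivial on the surface $\sigma_E(E)$, so $Q\in V(E)$.

Now $L\cdot\gamma_1>0$; $Q$ is zero on $\gamma_1$ and positive on $h$; and $\pi^*\Delta$ is zero on both. So each of the two conditions adds an independent class to $V(E)$, which has dimension at most $2$.
\end{proof}
\begin{remark}\label{other}
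Suppose that $c=2$ and $D\cap E'=\emptyset$. The relative cone of $X'\to Y$ is spanned by $f$ and $f'$. Contracting $f'$ instead of $f$, we get a second factorization $X'\to W'\to Y$. Every component of a fiber of $W'\to Y$ meets the image of $D$, so it does not lie in $\Phi_{W'}$. Therefore the proof of Lemma \ref{conic}$(a)$ applies to $W'$. In particular $W'$ is Gorenstein, $W'\to Y$ is smooth over $A$, and $E'$ is Cartier. \emph{The next lemma holds, with the same proof, for $W'$ in place of $W$.}
\end{remark}
\begin{lemma}\label{sections}
Suppose that $c=2$ and $\Delta=0$. Let $D_0\subset W$ be the image of $D$, and let $D_\infty\subset W$ be a prime divisor disjoint from $D_0$. Assume that the transform of $D_\infty$ in $X$ has class $\lambda L+\mu E'$ with $\lambda>0$. Set $d_k:=D_k\cdot h$ for $k=0,\infty$, and define $N\in\Nu(Y)$ by $D_\infty/d_\infty-D_0/d_0\equiv\pi^*N$.
\begin{enumerate}[$(a)$]
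\item There are sections $s_0,s_\infty\colon Y\to W$ with $s_k(Y)\equiv D_k/d_k$, and $s_k(Y)=D_k$ if $d_k=1$. We have $\Phi\subset s_\infty(Y)$, and the Cartier divisors $H_k:=s_k^*(-K_W)$ satisfy
$$H_0\equiv -K_Y-N,\qquad H_\infty\equiv -K_Y+N.$$
\item Let $R$ be an extremal ray of $Y$ with $A\cdot R>0$, and $\tau$ its contraction. Then $\Lo(R)$ is covered by an irreducible family of effective one-cycles $C$, with rational components and class in $R$, such that $N\cdot C>0$ and $H_0\cdot C=1$.
\item If $\tau$ sends a divisor $B$ to a point, there is $m\in\{1,2\}$ such that any $m$ points of $B$ lie on some $C$, $N\cdot C=m/2$, and $H_\infty\cdot C=m+1$.
\end{enumerate}
Moreover each of these cycles $C$ is irreducible and reduced.
\end{lemma}
\begin{proof}
$(a)$ Both $D_k$ are $\pi$-ample, and they are disjoint, so they are finite over $Y$. We first show that one of them is a section; compare \cite[\S 2.2]{geometry}.

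Let $\Gamma\subset Y_{\reg}$ be a general complete intersection curve. Then $\Sigma=\pi^{-1}(\Gamma)$ is a smooth ruled surface. Write $D_{k|\Sigma}\equiv d_k(-\frac12K_{\Sigma/\Gamma}+a_kh)$. Disjointness gives $a_0+a_\infty=0$. Since complete intersection curves span $\N(Y)$, we get
\begin{equation}\label{relcan}
-K_W\equiv D_0/d_0+D_\infty/d_\infty-\pi^*K_Y.
\end{equation}
The curve $D_{k|\Sigma}$ is reduced, and its discriminant over $\Gamma$ has degree
$$(K_{\Sigma/\Gamma}+D_{k|\Sigma})\cdot D_{k|\Sigma}=2d_k(d_k-1)a_k\geq 0.$$
If $d_0,d_\infty\geq 2$, then $a_0=a_\infty=0$ for every $\Gamma$, and $N\equiv 0$. But $\pi^*N\cdot\gamma_1>0$ by Lemma \ref{flips}. So one of the $D_k$ is finite and birational over $Y$, hence it is a section.

Over $Y_{\reg}$ the complement of this section is a bundle of affine lines, and the fiberwise barycenter of the other divisor is a section of it. Its closure meets the first section in at most finitely many points, hence not at all. So it is finite over $Y$, and it is a section too. It has the required class, because the difference of the two classes is pulled back from $Y$ and is trivial on the first section.

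The formulas for $H_k$ follow from \eqref{relcan}. The transform of $s_\infty(Y)$ in $X$ is positive on all the flipping rays, hence $\Phi\subset s_\infty(Y)$.

$(b)$ and $(c)$. Since $A\cdot R>0$, a general curve of $R$ is not contained in $A\cup\Xi$. By Lemma \ref{degree}$(a)$, $H_0$ and $H_\infty$ are positive on $R$, and so is $-K_Y$.

If $\tau$ is of fiber type, we take for $C$ its fibers; then $-K_Y\cdot C=2$. Otherwise, by Lemma \ref{conic}$(d)$, $\tau$ sends a divisor $B$ to a point. Let $\w{B}$ be the minimal resolution of the normalization of $B$. By adjunction, the pull-back of $K_Y+B$ to $\w{B}$ is the sum of $K_{\w{B}}$ and an effective $\Q$-divisor. Both $K_Y$ and $B$ are negative on $R$, so $K_{\w{B}}$ is not pseudoeffective, and there are two cases.
\begin{enumerate}[$\bullet$]
\item $\w{B}$ has a fibration in rational curves. We set $m=1$, and take for $C$ the images of the fibers. Then $-K_Y\cdot C<2$.
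\item $\w{B}\cong\pr^2$. We set $m=2$, and take for $C$ the images of the lines of $\pr^2$. Then $-K_Y\cdot C<3$. A general $C$ lies in $Y_{\reg}$, so $-K_Y\cdot C$ is an integer, at most $2$.
\end{enumerate}
A curve of $R$ which meets $\Xi$ is contained neither in $A$ nor in $\Xi$. Applying Lemma \ref{degree}$(a)$ to its image under $s_\infty$, we get for every cycle $C$ in the family
$$H_\infty\cdot C\geq 1+\#(C\cap\Xi).$$
Suppose that $N\cdot C\leq 0$, so that $H_\infty\cdot C\leq-K_Y\cdot C$. Then each $C$ contains at most one point of $\Xi$, and none if $m=1$. This contradicts Lemma \ref{flips}$(e)$.

Hence $N\cdot C>0$ and $0<H_0\cdot C<2$. So $H_0\cdot C=1$, and every $C$ is irreducible and reduced. Finally $H_\infty\cdot C=-2K_Y\cdot C-1=1+2N\cdot C$ is an integer greater than $1$, and the bounds on $-K_Y\cdot C$ give $(c)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
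We keep the assumptions $c\geq 2$ and \eqref{star}, and reach a contradiction in five steps.
\begin{step}\label{s1}
In case $(iii)$ of Lemma \ref{three}, every prime divisor of $X$ meets $\DD$.
\end{step}
\begin{proof}[Proof of step \ref{s1}]
Suppose that $G$ is a prime divisor disjoint from $\DD$. Then $G\equiv\lambda L$, and $\lambda>0$ because $L\cdot h>0$. Its transform $G_W\subset W$ contains $\Phi$, is disjoint from $D_W$, and is finite over $Y$. Define $N\in\Nu(Y)$ by
$$G_W/(G\cdot h)-D_W/(D\cdot h)\equiv\pi^*N.$$

\emph{We first show that $c=2$ and $\Delta=0$.} Suppose not. We choose an extremal ray $R$ of $Y$ as follows. If $c\geq 3$, the $A_i$ are nef and disjoint, hence proportional, and we take $R$ positive on all of them. If $c=2$ and $\Delta\neq 0$, we take $R$ with $\Delta\cdot R>0$.

In the second case too we have $A\cdot R>0$. Indeed no curve of $R$ lies in $A\cup\Xi$. If $A\cdot R=0$, then $\Lo(R)$ is disjoint from $A$, and it is a prime divisor $B$ by Lemma \ref{conic}$(d)$. Since $B\cdot R<0<\Delta\cdot R$, the classes $L,\pi^*B,\pi^*\Delta\in V(E)$ are linearly independent, against $c=2$.

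In both cases, two disjoint divisors are positive on $R$. So $R$ cannot contract a divisor to a point, and it gives a fibration $\tau\colon Y\to T$ onto a surface. Let $C\subset Y$, $\Sigma\subset W$, and $\Sigma'\subset X'$ be the fibers over a general point of $T$. Since $\dim\Phi=1$ and $\dim\Sing(X)\leq 1$, the surface $\Sigma'$ lies in $X_{\reg}$, and it is a smooth del Pezzo surface. The map $\Sigma'\to\Sigma$ blows up the points of the non-empty sets $\Sigma\cap S_i$, and $\Sigma$ is a smooth del Pezzo surface too.

Assume that $N\cdot C<0$. Then $G_W$ is negative on the components of $G_W\cap\Sigma$, so these are $(-1)$-curves. Passing to a limit, a point of $\Phi$ lies on an effective cycle of anticanonical degree $1$, contained in $G_W$ and in a fiber of $W\to T$. The components of this cycle avoid the $S_i$ and map onto curves of $R$, so none of them lies in $\Phi_W$. This contradicts Lemma \ref{degree}$(a)$.

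Therefore $N\cdot C\geq 0$, and every component $\Gamma$ of $D_W\cap\Sigma$ has $D_W\cdot\Gamma\leq 0$. Thus $\Gamma^2\leq 0$, and if equality holds, $\Gamma$ is disjoint from the other components. The transforms $\Gamma'\subset\Sigma'$ are the components of a general fiber of $D\to T$. They are numerically equivalent in $X$, because $D$ is irreducible. As $D\cdot f_i>0$, each $\Gamma$ passes through a point of each $S_i$. Since $(\Gamma')^2\geq -1$, we conclude that $c=2$, that $\Gamma^2=0$, and that $\Gamma$ has multiplicity one at that point.

It follows that $\Delta\neq 0$, and so $D\cdot f'=0$ by Lemma \ref{both}. Consider a fiber $f+f'$ of $\Sigma'\to C$ over a point of $A$. Every $\Gamma'$ is disjoint from $f'$, hence it meets $f$, and $\Gamma'\cdot f=1$. So all the curves $\Gamma$ pass through the same point, there is only one of them, and it is a section of $\Sigma\to C$. On the other hand $\Delta\cdot C>0$, so $\Sigma\to C$ has a reducible fiber, and the $\pi$-ample divisor $D_W$ meets both its components. This is impossible.

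\medskip

Thus $c=2$ and $\Delta=0$. We apply Lemma \ref{sections} with $D_\infty=G_W$, to any ray on which $A$ is positive. A general curve $C$ of the family given there is not contained in $A\cup\Xi$, and meets $A$ at some point $y$. Let $z\in S\subset D_W$ be the point over $y$. Since $D_W\to Y$ is finite and $Y$ is normal, there is an irreducible curve in $D_W$ which passes through $z$ and maps onto $C$. As $N\cdot C>0$, the divisor $s_0(Y)\equiv D_W/d_0$ is negative on this curve, which is therefore $s_0(C)$. Then $s_0(C)$ meets $\Phi_W$, and Lemma \ref{degree}$(a)$ contradicts $H_0\cdot C=1$.
\end{proof}
\begin{step}\label{s2}
If the divisor $D$ of a frame is ruled, case $(iii)$ of Lemma \ref{three} does not occur.
\end{step}
\begin{proof}[Proof of step \ref{s2}]
Suppose that it occurs, and set $E_0:=D$. By Lemma \ref{ruled}, the numbers $E_0\cdot f_i$ and $E_i\cdot f_0$ are positive integers for $i=1,\dotsc,c-1$. Consider $M:=E_0+t(E_1+\cdots+E_{c-1})$. If $c=2$ and $E_0\cdot f_1=E_1\cdot f_0=1$, we take $t=1$, so that $M\cdot f_0=M\cdot f_1=0$. In all other cases we can choose $t\in\Q_{>0}$ such that $M\cdot f_i>0$ for $i=0,\dotsc,c-1$.

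By Lemma \ref{ruled}$(a)$, $M$ is nef. After replacing it by a multiple, it is the pull-back of an ample Cartier divisor under a contraction $\ph\colon X\to T$. Its support $\DD$ is a union of fibers of $\ph$.

We claim that $\ph$ contracts no prime divisor to a point. By step \ref{s1}, such a divisor would be one of the $E_i$, so that $c=2$ and $M\cdot f_0=M\cdot f_1=0$. Then $M$ is trivial on $E_0\cap E_1$, hence on $\DD$ by Lemma \ref{ruled}$(b)$. Thus $\ph(\DD)$ is a point and some divisor is disjoint from $\DD$, against step \ref{s1}. So the fibers of $\ph$ have dimension $\leq 2$.

\medskip

Suppose that $\dim T=2$, and run an MMP for $L$ over $T$. Its steps have loci disjoint from $\DD$, so they are flips by step \ref{s1}. At the end, $L$ is the pull-back of a relatively ample class under a contraction onto some $T'\to T$. The map $T'\to T$ has finite fibers over $\ph(\DD)$, hence it is birational. By the claim it contracts no curve, so $T'=T$ and $L\in\ph^*\Nu(T)$. But $M\cdot\gamma_1=0$ and $L\cdot\gamma_1>0$ by Lemma \ref{flips}, a contradiction.

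Suppose that $\dim T\geq 3$. We use an argument of Grothendieck--Lefschetz type, compare \cite{RS}. For $k\geq 1$, Kawamata--Viehweg vanishing gives $H^1(X,\ol_X)=H^2(X,-kM)=0$, so $H^1(\ol_{kM})=0$. Choose $r>0$ such that $rL$ is Cartier and its class in $H^2(\DD,\Z)$ is zero. By the exponential sequence, $\ol_X(\pm rL)$ is trivial on the scheme $kM$, for every $k$.

Since the fibers of $\ph$ have dimension $\leq 2$, we have $R^3\ph_*\ol_X(K_X\mp rL)=0$. By Serre vanishing, $H^3(X,K_X\mp rL+kM)=0$ for $k\gg0$, and by duality $H^1(X,\pm rL-kM)=0$. Hence both $rL$ and $-rL$ have non-zero sections, so $L\equiv 0$, a contradiction.
\end{proof}
\begin{step}\label{s3}
Some ruled divisor is maximal.
\end{step}
\begin{proof}[Proof of step \ref{s3}]
Suppose not. By Lemma \ref{frame} we have $c=2$, and case $(ii)$ of Lemma \ref{three} never occurs. Take a frame $(D;E)$ and a generator $L$ of $V(\DD)$. Case $(i)$ cannot hold for both $L$ and $-L$, so $(iii)$ holds for one of them. By step \ref{s1}, $(i)$ then fails for both, and $(iii)$ holds for both.

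We use the notation above for the diagram of $L$, and call $E''$ the divisor which plays the role of $E'$ in the diagram of $-L$. Thus
$$L\cdot f'>0>L\cdot f'',\qquad E'\cdot f=E''\cdot f=1.$$
By Lemma \ref{both} we have $\Delta=0$ and $D\cdot f'=D\cdot f''=0$. Since $f',f''\notin\N(D,X)$, Lemma \ref{ruled}$(b)$ shows that $E'$ and $E''$ are disjoint from $D$. They are Cartier by Remark \ref{other}. Moreover $E''-E'\in V(D)\cap f^{\perp}$, and this class is positive on $f'$, so
$$E''\equiv \lambda L+E',\qquad\lambda>0.$$
Set $e:=E''\cdot h=1+E''\cdot f'$. As $E'\cdot g_j=0$, Lemma \ref{flips}$(c)$ gives $E''\cdot\gamma_j\geq e$ for every $j$.

We apply Lemma \ref{sections} on $W'$, taking for $D_\infty$ the image of $E''$, to a ray on which $A$ is positive. For general $C$, the curve $s_0(C)$ has degree $1$, so it avoids $\Phi_{W'}$ and is a line in $X$. It has negative intersection with $D$. If $\tau$ were of fiber type, these lines would cover $D$, which would be ruled and maximal. Hence $\tau$ sends a divisor $B$ to a point. By Lemma \ref{flips}$(e)$, $B\cap\Xi$ has at least two points.

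Let $\alpha\in\N(X')$ be the class with $E'\cdot\alpha=0$ which maps to the class of $s_\infty(C)$. It has anticanonical degree $m+1$, and $E''\cdot\alpha=eN\cdot C=em/2$. Take $m$ distinct points $y_k\in B\cap\Xi_{j_k}$, $k=1,\dotsc,m$, and a curve $C$ through them. By Lemma \ref{degree}$(a)$, $s_\infty(C)$ meets $\Phi_{W'}$ only over these points. By Lemma \ref{flips}$(b)$, its transform in $X$ is a line
$$\ell\equiv\alpha-(\gamma_{j_1}+\cdots+\gamma_{j_m}).$$
Then $E''\cdot\ell\leq em/2-em<0$. Since $E''$ is Cartier, Lemma \ref{ruled}$(a)$ gives $\ell\equiv f''$.

In particular, $\gamma_{j_1}+\cdots+\gamma_{j_m}$ does not depend on the $m$ points. By Lemma \ref{flips}$(e)$, this is possible only if $m=2$ and $B\cap\Xi=\{y_1,y_2\}$. Moreover $E'\cdot f''=E'\cdot\ell=0$. So $e=1$ by Lemma \ref{ruled}$(c)$, and $E''$ is the transform of $s_\infty(Y)$.

Let $B_X\subset X$ be the transform of $\pi^{-1}(B)$. The space $\N(B_X,X)$ contains $h$ and $\ell\equiv f''$, and it has dimension at most $5$ by Lemma \ref{flips}$(d)$. If $B_X\cdot f''>0$, Lemma \ref{ruled}$(b)$ gives
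$$\N(E'',X)\subset\N(B_X,X)\cap D^{\perp}.$$
This space has dimension at most $4$, as $D\cdot h>0$, against \eqref{star}.

Therefore $B_X\cdot f''=0$. The transform $P\subset X$ of $s_\infty(B)$ is a component of $B_X\cap E''$, so $\dim\N(P,X)\leq 2$ by Lemma \ref{ruled}$(b)$. Now consider the curves in $P$ lying over a general $C$, over a general $C$ through $y_1$, and over a general $C$ through $y_2$. By Lemma \ref{flips}$(b)$, the images of their classes in $\N(Y)$ span $\N(B^+,Y)$. This contradicts Lemma \ref{flips}$(d)$.
\end{proof}
\begin{step}\label{s4}
There are pairwise disjoint ruled divisors $E_1,\dotsc,E_c$, and a contraction of fiber type $\xi\colon X\to Y$ which contracts $f_1,\dotsc,f_c$, such that $Y$ is $\Q$-factorial and $\rho_X-\rho_Y=c+1$.
\end{step}
\begin{proof}[Proof of step \ref{s4}]
Here we follow the strategy of \cite{numinv}. Call a pair $(E,E')$ of ruled divisors \emph{good} if $E$ is maximal and $E'$ is special for $E$. Good pairs exist by step \ref{s3} and Lemma \ref{frame}.

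Complete a good pair $(E,E')$ to a frame. In Lemma \ref{three}, case $(iii)$ is excluded by step \ref{s2}, and case $(i)$ fails for one of $\pm L$. So $E'$ is one of $c$ pairwise disjoint divisors special for $E$; let $E''$ be another one. Then $E'$ is maximal by Lemma \ref{frame}$(b)$. By Lemma \ref{ruled}$(c)$ both $E'$ and $E''$ are positive on $f$, and $E''\in V(E')$. Thus $(E',E)$ is good too.

Let $R$ be an extremal ray, not containing $f$, with a curve $\Gamma\subset E$. \emph{We claim that $R$ has a curve in $E\cap E'$, and that $E'\cdot R=0$.} Since $f',f''\notin\N(E,X)$, both $E'$ and $E''$ are non-negative on $R$ by Lemma \ref{ruled}$(a)$. Take an irreducible curve $\Gamma'\subset E\cap E'$ over $\sigma_E(\Gamma)$, and write $\Gamma\equiv af+b\Gamma'$ with $b>0$. The extremality of $R$ gives $a\leq 0$, while $0\leq E''\cdot\Gamma=aE''\cdot f$. So $a=0$ and $\Gamma'$ is a curve of $R$. In the same way $R$ has a curve in $E\cap E''$, whence $E'\cdot R=0$. This proves the claim.

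Now fix a maximal ruled divisor $E_0$, and pairwise disjoint divisors $E_1,\dotsc,E_c$ special for it. Applying the claim to the pairs $(E_i,E_0)$ and $(E_0,E_i)$, we get:
\begin{equation}\label{rays}
\begin{array}{c}
\text{if an extremal ray $R$ contains none of $f_0,\dotsc,f_c$, and has a curve}\\
\text{in $E_0\cup\cdots\cup E_c$, then $E_i\cdot R=0$ for $i=0,\dotsc,c$.}
\end{array}
\end{equation}
Let $\sigma\colon X\to X_1$ be the contraction of $f_1,\dotsc,f_c$, and $R_1$ an extremal ray of $X_1$ with $\sigma(E_0)\cdot R_1>0$. It is enough to show that $R_1$ is of fiber type.

Suppose that $R_1$ is birational, and let $R$ be a lift of $R_1$ to $X$. Then $R$ is birational and contains none of $f_1,\dotsc,f_c$. It does not contain $f_0$ either, for otherwise $\sigma(E_0)=\Lo(R_1)$ would be negative on $R_1$. One of $E_0,\dotsc,E_c$ is positive on $R$, so by \eqref{rays} no curve of $R$ lies in their union. Hence $R$ has fibers of dimension $\leq 1$, and its locus is a ruled divisor $E_{c+1}$, with $f_{c+1}\in R$. We have
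$$0>\sigma(E_{c+1})\cdot\sigma_*f_{c+1}=-1+\sum_{i=1}^c(E_{c+1}\cdot f_i)(E_i\cdot f_{c+1}).$$
By Lemma \ref{ruled}, for $i=1,\dotsc,c$ we get $E_i\cdot f_{c+1}=0$, and then $E_i\cap E_{c+1}=\emptyset$. It follows that $E_0\cdot f_{c+1}>0$, and so $E_{c+1}\cdot f_0>0$.

For $i=1,\dotsc,c$, consider the class
$$E_i/(E_i\cdot f_0)-E_{c+1}/(E_{c+1}\cdot f_0).$$
It is trivial on $f_0$, and on $E_0\cap E_j$ for any $j\in\{1,\dotsc,c\}\smallsetminus\{i\}$, so it lies in $V(E_0)$. Moreover $(E_1,E_0)$ is good, so some divisor $G$ special for $E_1$ is disjoint from $E_0$. By Lemma \ref{ruled}$(d)$ we have found $c+1$ independent classes in $V(E_0)$, which is impossible.
\end{proof}
\begin{step}\label{s5}
There is no contraction as in step \ref{s4}.
\end{step}
\begin{proof}[Proof of step \ref{s5}]
A prime divisor $D$ with $\dim\xi(D)\leq 1$ would have $\dim\N(D,X)\leq c+2$, against \eqref{star}. Therefore $\dim Y=3$, only finitely many fibers of $\xi$ have dimension greater than one, and each $A_i:=\xi(E_i)$ is a prime divisor.

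A one-dimensional fiber is the support of a connected cycle of anticanonical degree $2$, so it cannot contain two disjoint curves. Hence $A_i\cap A_j$ is finite for $i\neq j$, and it is empty because $Y$ is $\Q$-factorial.

The divisor $E_i$ has degree zero on these cycles. So the cycle over a general point of $A_i$ is a sum of two lines $f_i+f_i'$, with $E_i\cdot f_i'=1$. Since $\xi^*A_i$ is zero on $f_i$ and $f_i'$, it has exactly one component $E_i'$ besides $E_i$, and $E_i'\cdot f_i'<0$. Thus $E_i'$ is ruled, and $\xi^*A_i$ is nef by Lemma \ref{ruled}$(a)$.

The divisors $A_1,\dotsc,A_c$ are nef and pairwise disjoint, and $c\geq 2$. So they are proportional, and the contraction that they define sends each of them to a point. Hence some prime divisor $G\subset X$ is disjoint from every $\xi^{-1}(A_i)$. Then $V(G)$ contains $E_1,\dotsc,E_c,E_1'$, which are linearly independent by Lemma \ref{ruled}$(d)$. This contradicts the definition of $c$.
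\end{proof}
Steps \ref{s4} and \ref{s5} are incompatible, and Theorem \ref{main} is proved.\qed

\begin{remark}\label{examples}
We give two terminal Fano $4$-folds with $\rho_X=2c_X+2$ which are not products of surfaces. Let a cyclic group $\Gamma$ act on a del Pezzo surface $S$ in one of the following ways, where $\omega$ is a primitive cube root of unity.
\begin{enumerate}[$\bullet$]
\item $S\subset\pr^3$ is the Fermat cubic, and $\Gamma$ is generated by $\operatorname{diag}(1,1,\omega,\omega^2)$. There are $3$ fixed points, with tangent eigenvalues $\omega,\omega^2$.
\item $S\subset\pr^4$ is a smooth intersection of two diagonal quadrics, and $\Gamma$ is generated by $\operatorname{diag}(1,1,1,-1,-1)$. There are $4$ fixed points, with tangent eigenvalues $-1,-1$.
\end{enumerate}
By the Lefschetz fixed point formula, $r:=\rho_{S/\Gamma}$ is $3$ in the first case and $4$ in the second.

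Let $X:=(S\times S)/\Gamma$, for the diagonal action. It has $9$ singular points of type $\frac13(1,2,1,2)$ in the first case, and $16$ of type $\frac12(1,1,1,1)$ in the second. So $X$ is a $\Q$-factorial Gorenstein terminal Fano $4$-fold. It is not a product of surfaces, as its singular locus is finite and non-empty.

The finite map $X\to S/\Gamma\times S/\Gamma$ induces an isomorphism on $\N$, so $\rho_X=2r$. Every prime divisor $D\subset X$ dominates one of the two factors, and contains a curve in a fiber of that projection. Thus $\dim\N(D,X)\geq r+1$, with equality when $D$ lies over a curve in one factor, and $c_X=r-1$. We obtain $(c_X,\rho_X)=(2,6)$ and $(3,8)$.
\end{remark}

\end{document}
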